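\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4}
\usepackage{cite}
\newcommand{\sh}{\hat s}
\newcommand{\bq}{{\bf q}}
\newcommand{\R}{{\cal R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}

\begin{document}
\begin{center}
\Large An inclusive bound on the long-distance charm loop in
$B\to K^{(*)}\ell\ell$ at small dilepton mass
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive upper bounds on the long-distance charm-loop contribution to all
helicity amplitudes of $\bar B\to\bar K^{(*)}\ell^+\ell^-$ at low $q^2$.
After its local part is subtracted, the charm-loop operator has a small
inclusive rate. Positivity and parity give an exact inequality between this
rate and the exclusive amplitudes at the same $q^2$. It covers soft gluons,
energetic gluons and charmed-meson rescattering, and needs no distribution
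amplitudes or analytic continuation.

We compute the inclusive rate to the first non-vanishing orders of the
operator product expansion, under the duality assumption usual for inclusive
decays. For $q^2\le3.7$~GeV$^2$, the induced shift of $C_9$ is at most
$0.3$--$0.4$ in modulus for the kaon and the longitudinal $K^*$. A shift of
unit size, as favoured by data, would require the inclusive rate to be six to
ten times larger than computed. The transverse amplitudes obey a weaker bound,
$|\Delta C_7|\lesssim0.07$ at $q^2=0$. It limits the imaginary part of $C_7'$
that the charm loop can imitate to about $0.4\%$ of $C_7^{\rm SM}$.
\end{abstract}

\section{Introduction}

The decays $\bar B\to M\ell^+\ell^-$, with $M=\bar K,\bar K^*$, test the
Standard Model (SM) only as well as their hadronic matrix elements are known.
The difficulty lies in the vector helicity amplitudes,
\begin{equation}\label{eq:HV}
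H_V(\lambda)\propto C_9\tilde V_\lambda+\frac{m_B^2}{q^2}
\Big[\frac{2m_b}{m_B}C_7\tilde T_\lambda-16\pi^2h_\lambda\Big],
\qquad\lambda=0,\pm .
\end{equation}
Here $\tilde V_\lambda,\tilde T_\lambda$ are form factors, and $h_\lambda$ is
a nonlocal term dominated by the charm loop. QCD factorization determines
$h_\lambda$ at leading power in $\Lambda/m_b$ \cite{BFS,BB}. Soft-gluon
corrections were estimated with light-cone sum rules in \cite{KMPW}.

J\"ager and Martin Camalich \cite{JMC,JMC2} argued that the soft-gluon part of
$h_+$ is only of relative order $\Lambda^3/(4m_c^2m_b)$. This makes the
observables $P_1$ and $P_3^{\rm CP}$ clean probes of $C_7'$. Their argument
gives a scaling without a coefficient, so the ranges they used for the three
$h_\lambda$ were modelled. It does not cover energetic gluons, which reach
$h_+$ at order $\Lambda/m_b$ \cite{GGLP}. It also leaves $h_0$ and $h_-$
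unconstrained.

The last point has become central, because the data prefer a shift
$\Delta C_9\approx-1$ that $h_0$ and $h_-$ could imitate. Later sum rules find
very small soft-gluon terms \cite{GvDV,MM}. A dispersive bound controls the
extrapolation of such results from spacelike $q^2$ \cite{GvDV,GRvDV}. It has
been objected that rescattering of charmed mesons may be missed in this way
\cite{Ciuchini}, and the associated anomalous thresholds have been analysed in
\cite{MHK,GG,HKM}. A hadronic model gives rescattering effects of about $5\%$
of the short-distance amplitude, rising to $20\%$ if phases are aligned
\cite{IPT}. Hadronic shifts of unit size are still considered as an
explanation of the data \cite{ACS}, and lattice calculations are exploratory
\cite{Hashimoto}. Ref.~\cite{ACLM} proposes to decide the question by comparing
measured exclusive and inclusive rates.

In this paper we bound the long-distance charm loop from above, for every
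helicity. We start from the fact that one exclusive channel cannot exceed an
inclusive sum. This is a known source of bounds on local form factors
\cite{BSUV,BR}. Applied to the full charm loop it gives little, because the
local part of the loop has a large inclusive rate. The new step is to subtract
that part first. What remains does not mediate $b\to s\gamma^*$ at the quark
level, so its inclusive rate starts at order $\alpha_s$ or $\Lambda^4/m_c^4$.
The $V-A$ structure then gains a further factor of two for $\lambda=0$. To our
knowledge, this is the first upper bound on the long-distance part itself at
physical $q^2$.

The inequality is exact. Its numerical evaluation is a leading-order
calculation in the inclusive operator product expansion (OPE), and relies on
quark--hadron duality for a smeared rate. The main gain is in the
helicity-zero amplitudes. For $h_+$ our bound is more general than the argument
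of \cite{JMC}, but numerically weaker than the range assumed there.

Section~\ref{sec:ineq} defines the subtracted operator and proves the
inequality. Section~\ref{sec:norm} computes the inclusive side and lists what
is neglected. Section~\ref{sec:pheno} gives numbers and consequences, and we
conclude in Section~\ref{sec:concl}.

\section{Amplitudes and an exact inequality}\label{sec:ineq}

\subsection{Weak Hamiltonian and the subtracted charm loop}

We use the current-current operators of \cite{CMM},
\begin{equation}
Q_1=(\bar s_L\gamma_\rho T^ac_L)(\bar c_L\gamma^\rho T^ab_L),\qquad
Q_2=(\bar s_L\gamma_\rho c_L)(\bar c_L\gamma^\rho b_L).
\end{equation}
As in \cite{JMC}, the charm loop is the term in which the photon couples to the
charm quark,
\begin{equation}
{\cal K}^\mu(q)=16\pi^2\,i\!\int\! d^4y\,e^{iq\cdot y}\,
T\big\{e_c\,\bar c\gamma^\mu c(y),\,(C_1Q_1+C_2Q_2)(0)\big\},
\end{equation}
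with $e_c=2/3$. Conservation of the charm current gives $q_\mu{\cal K}^\mu=0$.
We define
\begin{equation}\label{eq:R}
R^\mu={\cal K}^\mu-c_9\,(q^2g^{\mu\nu}-q^\mu q^\nu)\,\bar s\gamma_\nu P_Lb
-c_7\,2im_b\,\bar s\sigma^{\mu\nu}q_\nu P_Rb .
\end{equation}
For $m_s=0$ the process $b\to s\gamma^*$ has two helicity amplitudes. We fix
$c_7(q^2)$ and $c_9(q^2)$ by requiring both to vanish in perturbation theory,
\begin{equation}\label{eq:match}
\langle s|R^\mu|b\rangle=0 .
\end{equation}
These coefficients are the usual perturbative charm-loop corrections to
$C_{7,9}$. They are known to two loops \cite{AGV} and are part of the standard
predictions.

Everything else in the charm loop is contained in
\begin{equation}
\R_\lambda=\langle M(\lambda)|\epsilon^*_\mu(\lambda)R^\mu|\bar B\rangle,
\qquad|\R_\lambda|=16\pi^2m_B^3\,|h_\lambda^{c\bar c,\rm LD}| ,
\end{equation}
with $h_\lambda$ normalised as in \eqref{eq:HV}. This includes hard spectator
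scattering with the photon emitted from the loop. Overall phases will not
matter. We express $\R_\lambda$ through shifts of Wilson coefficients,
\begin{equation}\label{eq:shifts}
\R_0=m_B\sqrt{q^2}\,|\bq_M|\,V_0\,\Delta C_9^0,\qquad
\R_\pm=2m_bm_B^2\,T_-\,\Delta C_7^\pm .
\end{equation}
Here $\bq_M$ is the dilepton momentum in the $\bar B$ rest frame. The helicity
form factors $V_0=\sqrt{q^2}\,\tilde V_0/|\bq_M|$ and $T_-=\tilde T_-$ are
those of \cite{JMC}, and $|V_0|=f_+$ for the kaon. The shift $\Delta C_7^+$
imitates $C_7'$. The $\bar K^*$ is treated as narrow.

\subsection{Inclusive norms}

Fix $q^2$, a weight $w(q^0)\ge0$, and a set ${\cal X}$ of hadronic final
states. The set must contain $M$ and be invariant under rotations and parity.
In the $\bar B$ rest frame, let
\begin{equation}\label{eq:W}
W_\lambda=\frac1{2m_B}\int\!\frac{d^3q\;w(q^0)}{(2\pi)^32q^0}
\sum_{X\in{\cal X}}(2\pi)^4\delta^4(p_B-q-p_X)\,
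\big|\langle X|\epsilon^*_\mu(\lambda)R^\mu|\bar B\rangle\big|^2 .
\end{equation}
By rotational invariance we may take $\bq$ along $-\hat z$. Then $W_\lambda$ is
the squared norm of a vector $\Psi_\lambda$ whose components are labelled by
$X$. The state $M(\lambda)$ contributes $\gamma_M|\R_\lambda|^2$, where
\begin{equation}
\gamma_M=\frac{|\bq_M|\,w(q^0_M)}{8\pi m_B^2},\qquad
q_M^0=\frac{m_B^2+q^2-m_M^2}{2m_B}.
\end{equation}
All other contributions are non-negative, so
$\gamma_M|\R_\lambda|^2\le W_\lambda$.

Parity sharpens this. Let $R'$ be $R$ with $P_L\leftrightarrow P_R$, and let
$\Psi'_\lambda$ be the corresponding vector. Reflection in a plane containing
$\bq$ is a symmetry of QCD. It exchanges $R$ with $R'$ and reverses helicities.
Hence $\|\Psi'_\lambda\|^2=W_{-\lambda}$, and $M(\lambda)$ contributes
$\gamma_M|\R_{-\lambda}|^2$ to this norm.

Now add the projectors onto $\Psi_\lambda$ and $\Psi'_\lambda$. The sum has
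largest eigenvalue $1+\zeta_\lambda$, where
$\zeta_\lambda=|(\Psi_\lambda,\Psi'_\lambda)|/\sqrt{W_\lambda W_{-\lambda}}$.
Its expectation value in the unit vector along $M(\lambda)$ cannot be larger,
and therefore
\begin{equation}\label{eq:exact}
\boxed{\;\gamma_M\left(\frac{|\R_\lambda|^2}{W_\lambda}
+\frac{|\R_{-\lambda}|^2}{W_{-\lambda}}\right)\le1+\zeta_\lambda\;}
\end{equation}

No expansion has been made, and $\R_\lambda$ has been used only at the physical
point. Its singularities in the complex $q^2$ plane are thus irrelevant. The
overlap $\zeta_\lambda$ compares a left-handed with a right-handed strange
quark. In the OPE terms computed below it is ${\cal O}(m_s/m_b)$, and we drop
it. For $\lambda=0$ this leaves $\gamma_M|\R_0|^2\le W_0/2$.

\section{The inclusive norms: anatomy and uncertainties}\label{sec:norm}

We take ${\cal X}$ to be the charmless states, with the cascades
$\bar B\to X_1(c\bar c\to X_2\gamma^*)$ through narrow charmonia vetoed. Narrow
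charmonia violate duality \cite{BBNS}, and such cascades are also treated as
background in $\bar B\to X_s\ell^+\ell^-$ \cite{Huber}. The veto affects only
multi-hadron states, so it removes nothing from $\R_\lambda$. Our dynamical
assumption is that the OPE describes the remaining sum. We choose the smooth
weight
\begin{equation}\label{eq:w}
w(q^0)=\bq^2\,e^{q^0/\omega}.
\end{equation}
The exponential is proportional to the Borel factor $e^{-m_X^2/(2m_B\omega)}$.

Because of \eqref{eq:match}, there is no two-body partonic term and no
interference with one. Gluon emission from the $b$ and $s$ lines cancels
between ${\cal K}$ and the subtraction. At leading order the gluon must
therefore be attached to the charm loop, in both the amplitude and its
conjugate. It is either a real gluon or a soft field of the $\bar B$ meson.

Until Section~\ref{sec:negl} we set $m_b=1$, and we write $\sh=q^2/m_b^2$. The
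two-body partonic kinematics are $q_b^0=(1+\sh)/2$ and $|\bq_b|=(1-\sh)/2$,
with $w_b=w(q_b^0)$.

\subsection{The one-gluon vertex}

After a Fierz transformation, the colour-octet part of $C_1Q_1+C_2Q_2$ is
$2\bar C(\bar s_L\gamma_\rho T^ab_L)(\bar c_L\gamma^\rho T^ac_L)$, with
$\bar C=C_2-C_1/6$. By Furry's theorem only the axial charm current couples to
one photon and one gluon.

Let the gluon have outgoing momentum $k$, with $k^2=0$, and polarisation
$\varepsilon$. Put $P=q+k$, $t=P^2$, $u=t-\sh$ and
$\tilde f^{\alpha\beta}=\epsilon^{\alpha\beta\gamma\delta}k_\gamma\varepsilon_\delta$.
The axial triangle with two conserved vector currents is given in
\cite{Rosenberg}. After use of the Schouten identity it equals
$T^{\mu\rho}/\pi^2$ for unit charges, up to a phase, where
\begin{equation}\label{eq:T}
T^{\mu\rho}=a\,P^\rho\tilde f^{\mu\alpha}q_\alpha
+b\,\big(q^2\tilde f^{\mu\rho}-q^\mu q_\alpha\tilde f^{\alpha\rho}\big),
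\end{equation}
\begin{equation}
\{a,b\}=\int_0^1\!dy\int_0^{1-y}\!\!dx\,\frac{\{xy,\;y(1-x-y)\}}{\Delta},
\qquad\Delta=m_c^2-y(1-y)\sh-xyu-i0 .
\end{equation}
The identity $at+b\sh=m_c^2\int dx\,dy/\Delta-1/2$ is the anomalous Ward
identity, and checks both the relative sign and the normalisation.

Substituting $x=(1-y)x'$ and symmetrising under $y\to1-y$ gives
\begin{equation}\label{eq:F}
F_1\equiv2ua=\phi(t)-\bar\phi,\qquad F_2\equiv2ub=\bar\phi-\phi(\sh),
\end{equation}
where
\begin{equation}
\phi(z)=-\int_0^1\!dy\,\ln\Big[1-\frac{y(1-y)z}{m_c^2}-i0\Big],\qquad
\bar\phi=\frac1u\int_{\sh}^t\!dz\,\phi(z).
\end{equation}
Closed forms are given in Appendix~\ref{app:loop}. The chiral projector and the
colour trace each supply a factor $1/2$, so that
\begin{equation}\label{eq:amp}
\langle sg|R^\mu|b\rangle=8e_c\bar Cg_s\,T^{\mu\rho}\;
\bar u_s\gamma_\rho P_LT^au_b .
\end{equation}

\subsection{Real gluons}

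The amplitude \eqref{eq:amp} is familiar from the bremsstrahlung corrections to
$\bar B\to X_s\ell^+\ell^-$ \cite{AAGW}. We need its square for each helicity.

Replacing $\tilde f$ by $k^\alpha\varepsilon^\beta-k^\beta\varepsilon^\alpha$
only rotates the gluon polarisation, which is summed over. In the gauge
$\varepsilon\cdot q=0$ we then have
\begin{equation}\label{eq:Tsimple}
-4T^{\mu\rho}=\varepsilon^\mu Y^\rho+F_2\,n^\mu\varepsilon^\rho,\qquad
Y=F_1P+\frac{2\sh}{u}F_2\,k,\qquad n=q-\frac{2\sh}uk ,
\end{equation}
with $n\cdot q=n\cdot\varepsilon=0$ and $n^2=-\sh$.

Let $p$ and $p'$ be the $b$ and $s$ momenta, and put
$\sigma=(p'+k)^2=u\xi$. The phase space is $\sh\le t\le1$ and
$0\le\xi\le(1-t)/t$. The vectors $p$ and $p'$ have the same component
$p_\perp e_x$ orthogonal to $q$ and $k$. One finds
\begin{equation}
p_\perp^2=\xi(1-t-t\xi),\qquad D\equiv2p\cdot n=1-\sh-(t+\sh)\xi,\qquad
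4\bq^2=D^2+4\sh p_\perp^2 .
\end{equation}
The spin-summed quark tensor is
$L^{\rho\tau}=2(p^\rho p'^\tau+p'^\rho p^\tau-g^{\rho\tau}p\cdot p'
\pm i\epsilon^{\rho\tau\alpha\beta}p'_\alpha p_\beta)$, where the sign is a
convention. With $e_y$ normal to the decay plane, its contractions are
\begin{gather}
L(P,P)=1-t,\qquad L(P,k)=\sigma,\qquad L(k,k)=\sigma(u+\sigma),\nonumber\\
L(e_x,e_x)=1-t+4p_\perp^2,\qquad L(e_y,e_y)=1-t,\label{eq:L}\\
L(Y,e_x)=-2p_\perp[F_1+\sh(1+2\xi)F_2],\qquad
L(Y,e_y)=\pm2i\sh\,p_\perp F_2 .\nonumber
\end{gather}
We abbreviate
\begin{align}
U&=L(Y,Y^*)=(1-t)|F_1|^2+4\sh\xi\,\re F_1F_2^*+4\sh^2\xi(1+\xi)|F_2|^2,\\
Z&=|F_2|^2\,[2(1-t)+4p_\perp^2].
\end{align}

Let $S_\lambda$ be the square of \eqref{eq:Tsimple} for photon helicity
$\lambda$, contracted with $L$ and summed over $\varepsilon=e_x,e_y$.
Contracting the photon indices with $-g_{\mu\nu}$ gives
\begin{equation}
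S_0+S_++S_-=2U+\sh Z .
\end{equation}
By current conservation, $\epsilon_\mu(0)$ may be replaced by
$\sqrt{\sh}\,p_\mu/|\bq|$. With \eqref{eq:L} this yields
$4\bq^2S_0=\sh\,\Sigma$, where
\begin{equation}\label{eq:Sigma}
\Sigma=4p_\perp^2U+D^2Z+8Dp_\perp^2\big[\re F_1F_2^*+\sh(1+2\xi)|F_2|^2\big].
\end{equation}
The difference $S_+-S_-$ comes only from the interference of the two terms in
\eqref{eq:Tsimple} for $\varepsilon=e_y$. The component of $n$ transverse to
$\bq$ has length $\sh p_\perp/|\bq|$, so
$|S_+-S_-|=4\sh^2p_\perp^2|F_2|^2/|\bq|$. It follows that
\begin{equation}\label{eq:Theta}
4\bq^2S_\pm\le\Theta\equiv2\bq^2(2U+\sh Z)-\frac{\sh}2\Sigma
+8\sh^2p_\perp^2|\bq|\,|F_2|^2 .
\end{equation}

The three-body measure is $dt\,d\sigma/(128\pi^3)$. Including the flux factor
and the average over the $b$ spin,
\begin{equation}\label{eq:Wg}
W_\lambda^{g}=\frac{\kappa}{32\pi}\int dt\,d\sigma\,w\,S_\lambda,\qquad
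\kappa=\frac{\alpha_sC_F}{\pi}e_c^2\bar C^2 .
\end{equation}
This has no soft or collinear divergence. It includes the region $t>4m_c^2$,
where the charm pair can be on shell.

As a check, set $q^2=0$ and $w=1$, and divide $W^g_++W^g_-$ by the dipole rate
$1/(4\pi)$. The result is
$\frac{\alpha_s}\pi\bar C^2\frac4{27}\int_0^1dt\,(1-t)^2|F_1|^2$. This is the
known term $f_{22}(\delta=1)$ of $\bar B\to X_s\gamma$ \cite{CMM}.

Since $q^0=q_b^0-\sigma/2$, the weight \eqref{eq:w} leads to the integrals
\begin{equation}\label{eq:I}
I_0=\frac1{(1-\sh)^4}\int dt\,d\sigma\,e^{-\nu\sigma}\,\Sigma,\qquad
I_T=\frac1{8(1-\sh)^4}\int dt\,d\sigma\,e^{-\nu\sigma}\,\Theta,
\end{equation}
where $\nu=m_b/(2\omega)$.

\subsection{Soft gluons}

For $k\to0$ we have $a=b=\phi'(q^2)/4$. The vertex becomes the local operator
of \cite{Voloshin,BIR},
\begin{equation}\label{eq:soft}
\epsilon^*_\mu R^\mu=\eta\,\bar s\gamma_\rho P_L\,{\cal G}^\rho\,b,\qquad
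{\cal G}^\rho=\epsilon^*_\mu\big(q^\rho\tilde G^{\mu\alpha}q_\alpha
+q^2\tilde G^{\mu\rho}\big),\qquad\eta=2e_c\bar C\phi'(q^2),
\end{equation}
with $g_s$ absorbed into the field. Its square is governed by the
dimension-seven expectation values $\cE=\langle{\bf E}^2\rangle$ and
$\cB=\langle{\bf B}^2\rangle$ of the colour fields at the position of the $b$
quark.

Decompose the unit-normalised $\bar B$ state according to the $b$ spin, as
$|\!\uparrow\rangle\psi_\uparrow+|\!\downarrow\rangle\psi_\downarrow$. The $s$
quark moves along $+\hat z$ with spin down. Two-component spinors then give
\begin{equation}\label{eq:Ws}
W_\lambda^{\rm soft}=\frac{w_b(1-\sh)^2}{16\pi}\,\eta^2N_\lambda,\qquad
N_\lambda=\big\|({\cal G}^0-{\cal G}^3)\psi_\downarrow
+({\cal G}^1+i{\cal G}^2)\psi_\uparrow\big\|^2 .
\end{equation}
Let $B_\perp$ stand for either of $B_1\pm iB_2$, and similarly $E_\perp$. Up to
a phase for each term, the components of \eqref{eq:soft} are
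\begin{center}
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|cc}
&${\cal G}^0-{\cal G}^3$&${\cal G}^1+i{\cal G}^2$\\\hline
$\lambda=0$&$2\sqrt{\sh}\,B_3$&
$\sqrt{\sh}\,\big(\frac{1-\sh}2B_\perp+\frac{1+\sh}2E_\perp\big)$\\
$\lambda=\pm$&$\frac{1+3\sh}{2\sqrt2}B_\perp+\frac{1-3\sh}{2\sqrt2}E_\perp$&
$\sqrt2\,\sh E_3$ or $0$
\end{tabular}
\end{center}
Parity forbids interference between ${\bf E}$ and ${\bf B}$. Rotational
invariance gives $\|B_i\psi_{\uparrow,\downarrow}\|^2=\cB/6$ and
$\|E_i\psi_{\uparrow,\downarrow}\|^2=\cE/6$ for each $i$. We apply the triangle
inequality to the electric and magnetic parts separately. For $\sh<1/3$,
\begin{equation}\label{eq:N}
N_0\le\frac{\sh}6\big[(3-\sh)^2\cB+(1+\sh)^2\cE\big],\qquad
N_\pm\le\frac1{12}\big[(1+3\sh)^2\cB+(1-\sh)^2\cE\big].
\end{equation}

The spin-dependent matrix elements are therefore not needed. This step assumes
that the operators are defined with a cutoff that preserves positivity. Gluons
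below the cutoff are then also counted in \eqref{eq:Wg}, which can only weaken
the bound.

The normalisation can again be checked. At $q^2=0$, the interference of
\eqref{eq:soft} with the dipole operator is equivalent to
$|\Delta C_7|=e_c\bar C\phi'(0)\mu_G^2/6=\bar C\mu_G^2/(54m_c^2)$. This is the
known $1/m_c^2$ correction to $\bar B\to X_s\gamma$ \cite{Voloshin,BIR}.

\subsection{Neglected terms}\label{sec:negl}

We have not computed the following corrections to $W_\lambda$.
\begin{itemize}
\item \emph{Higher orders in $\alpha_s$.} We allow for them in part by
evaluating $\kappa$ at a low scale. The three-loop terms of $c_{7,9}$ are a
separate matter, and belong to the usual perturbative error of the SM
prediction.

\item \emph{Motion of the $b$ quark.} Averaging \eqref{eq:w} over the $b$
velocity, at $q^2=0$ and $q^0=q_b^0$, gives a relative correction
$\mu_\pi^2(\nu^2+7\nu+5)/(6m_b^2)$. This is about $20\%$ for $\nu=5$, which is
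why we do not take $\nu$ larger. We shall use $m_b=4.8$~GeV. The kinetic mass,
$4.55$~GeV, would lower the prefactor of $W_\lambda$ by about $40\%$.

\item \emph{Derivatives of the soft field.} Their sum makes
$W^{\rm soft}_\lambda$ nonlocal \cite{BLNP}. By \eqref{eq:F}, the first
relative corrections to $b$ and $a$ are $u\phi''/(3\phi')$ and twice that. For
$u=2$~GeV$^2$ and $q^2=3.7$~GeV$^2$ they are $14\%$ and $27\%$. They grow
towards the charm threshold, so we stop at this $q^2$.

\item \emph{Four-quark operators.} Hard exchange with the spectator enters at
order $\alpha_s^2\Lambda^3/m_b^3$, though with a phase-space enhancement. In
$\bar B\to\bar K^*\gamma$ the calculated spectator term corresponds to
$|\Delta C_7|\approx0.02$ \cite{BB}, well inside the bound found below.
\end{itemize}

\subsection{Summary and phenomenological implementation}

Adding \eqref{eq:Wg} and \eqref{eq:Ws} and restoring $m_b$, we have
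\begin{equation}
W_0\le\frac{m_b^5w_b}{32\pi}\,\sh(1-\sh)^2\,\delta_0^2,\qquad
W_\pm\le\frac{m_b^5w_b}{4\pi}\,(1-\sh)^2\,\delta_T^2,
\end{equation}
where
\begin{align}
\delta_0^2&=\kappa I_0+\frac{\eta^2}3\big[(3-\sh)^2\cB+(1+\sh)^2\cE\big],\\
\delta_T^2&=\kappa I_T+\frac{\eta^2}{48}\big[(1+3\sh)^2\cB+(1-\sh)^2\cE\big].
\end{align}
Inserting these and \eqref{eq:shifts} into \eqref{eq:exact} gives our main
result,
\begin{equation}\label{eq:main}
\boxed{\;|\Delta C_9^0|\le\frac{\rho_0\,\delta_0}{|V_0|},\qquad
\sqrt{|\Delta C_7^+|^2+|\Delta C_7^-|^2}\le\frac{\rho_T\,\delta_T}{T_-}\;}
\end{equation}
with the kinematic factors
\begin{equation}
\rho_0^2=\frac{e^{(q_b^0-q_M^0)/\omega}}{1-\sh}\,\frac{|\bq_b|^5}{|\bq_M|^5},
\qquad
\rho_T^2=(1-\sh)\,e^{(q_b^0-q_M^0)/\omega}\,
\frac{m_b^2\,|\bq_b|^3}{m_B^2\,|\bq_M|^3}.
\end{equation}
If the neglected terms, or violations of duality, multiply $W_\lambda$ by some
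factor, the bounds grow by its square root.

\section{Phenomenology at low $q^2$}\label{sec:pheno}

\subsection{Inputs and results}

We take $m_b=4.8$~GeV and $4m_c^2/m_b^2=0.32$, so that $m_c\approx1.36$~GeV.
The meson masses are $m_B=5.28$, $m_K=0.496$ and $m_{K^*}=0.895$~GeV. We set
$\nu=5$, which corresponds to a Borel parameter $2m_B\omega\approx5$~GeV$^2$.
The values $\alpha_s=0.30$ and $\bar C=1.15$, appropriate to a scale near
2~GeV, give $\kappa=0.075$.

In terms of the heavy-quark parameters of \cite{MTU}, $\cE=-m_2$ and
$\cB=-m_3/2$. The fit to semileptonic moments in \cite{GHT} corresponds to
$\cE=0.02(4)$~GeV$^4$ and $\cB=0.02(9)$~GeV$^4$. Its errors depend strongly on
priors taken from lowest-state saturation. That approximation by itself gives
$\cE\approx0.07$~GeV$^4$ and $\cB\approx0.04$~GeV$^4$. We use the upper
two-standard-deviation values of the fit,
\begin{equation}
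\cE=0.1~{\rm GeV}^4,\qquad\cB=0.2~{\rm GeV}^4 .
\end{equation}

Form factors are needed only to convert $\R_\lambda$ into shifts. We use
$f_+(0)=0.33$ \cite{HPQCD}, and $V_0(0)=0.36$ and $T_-(0)=0.27$ for the
$\bar K^*$ \cite{BSZ}. We continue $f_+$ and $V_0$ with a single pole at
$29.3$~GeV$^2$ and keep $T_-$ constant. The integrals \eqref{eq:I} are
evaluated in Appendix~\ref{app:quad}, and Table~\ref{tab:res} collects the
results.

\begin{table}[ht]
\centering
\caption{Ingredients and values of the bounds \eqref{eq:main}. The bounds scale
inversely with the form factors.\label{tab:res}}
\medskip
\begin{tabular}{|l|ccc|}\hline
$\sh$&0&0.08&0.16\\
$q^2$ [GeV$^2$]&0&1.84&3.69\\\hline
$I_0$&0.175&0.188&0.199\\
$10^3I_T$&8.1&7.3&6.3\\
$\eta$ [GeV$^{-2}$]&0.139&0.174&0.237\\
$\delta_0$&0.159&0.180&0.218\\
$\delta_T$&0.027&0.028&0.033\\
$\rho_0$ for $\bar K$&0.643&0.661&0.678\\
$\rho_0$ for $\bar K^*$&0.714&0.743&0.774\\
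$\rho_T$ for $\bar K^*$&0.694&0.670&0.643\\\hline
bound on $|\Delta C_9^0|$, $\bar K$&0.31&0.34&0.39\\
bound on $|\Delta C_9^0|$, $\bar K^*$&0.32&0.35&0.41\\
bound on $(|\Delta C_7^+|^2+|\Delta C_7^-|^2)^{1/2}$&0.07&0.07&0.08\\\hline
\end{tabular}
\end{table}

\subsection{The helicity-zero amplitudes and $C_9$}

In both channels the long-distance charm loop is limited to about $10\%$ of
$C_9^{\rm SM}$, whatever its phase. With the saturation values of $\cE$ and
$\cB$, the six helicity-zero entries become $0.25$--$0.28$.

The $\bar B\to\bar K\ell^+\ell^-$ rate is proportional to
$|C_V+\Delta C_9^0|^2+|C_{10}|^2$, where $C_V\approx3.9$ collects the local
vector terms and $C_{10}\approx-4.2$. The long-distance charm loop can thus
lower this rate by at most about $9\%$ in our range of $q^2$. A shift
$\Delta C_9=-1$ lowers it by about $21\%$.

To reach $|\Delta C_9^0|=1$, the true $W_0$ would have to exceed our value by a
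factor of six to ten. At the order computed, the charm loop therefore cannot
supply the longitudinal shift of unit size discussed in \cite{ACS}, whether
real or imaginary. Nor can it supply the $20\%$ effect of the fully tuned
scenario of \cite{IPT}. The untuned estimate of that work lies within the
bound.

This also constrains the scenario tested in \cite{ACLM}, where a large hadronic
term is present in the exclusive modes but absent from the inclusive one. By
\eqref{eq:exact}, a charm-loop term of this kind requires a large failure of
the leading-order OPE for $W_0$.

\subsection{The transverse amplitudes and $C_7'$}

At $q^2=0$ the transverse bound is about $23\%$ of $|C_7^{\rm SM}|$. Unlike the
soft-gluon argument of \cite{JMC}, it includes the energetic gluons of
\cite{GGLP}. It is too weak to improve the sensitivity to $\re C_7'$ quoted in
\cite{JMC}. It also does not exclude a shift of $C_9$ close to unity in the
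$\lambda=-$ amplitude.

The bound is sufficient for the imaginary part. Let
$\lambda_{ut}=V_{ub}V_{us}^*/(V_{tb}V_{ts}^*)$. At the photon pole we can write
\begin{equation}
H_V(-)\propto x+\lambda_{ut}\,y,\qquad
H_V(+)\propto-C_7'+(1+\lambda_{ut})\,\Delta C_7^++\dots,
\end{equation}
where $x$ and $x-y$ both equal $C_7$ up to loop corrections. The observable
$P_3^{\rm CP}$ measures the CP-odd part of $\im[H_V(+)H_V(-)^*]$. The terms in
it proportional to $\im C_7'$ and to $\Delta C_7^+$ are
\begin{equation}
-\im C_7'\;\re x+\im\lambda_{ut}\;\re\big[\Delta C_7^+(x-y)^*\big].
\end{equation}
With $|\im\lambda_{ut}|\approx0.018$, the charm loop imitates at most
\begin{equation}
|\im C_7'|\approx1.3\times10^{-3}\,\frac{|x-y|}{|\re x|}
\approx0.4\%\times|C_7^{\rm SM}| .
\end{equation}
As far as the charm loop is concerned, the $1\%$ sensitivity claimed in
\cite{JMC} thus holds without any helicity suppression.

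\section{Conclusions and outlook}\label{sec:concl}

We have bounded the long-distance charm loop in all helicity amplitudes of
$\bar B\to\bar K^{(*)}\ell^+\ell^-$ by the inclusive rate of a subtracted
operator. The inequality \eqref{eq:exact} holds at physical $q^2$ and does not
depend on the mechanism that generates the amplitude. At leading order in the
inclusive OPE it gives $|\Delta C_9^0|\lesssim0.3$--$0.4$ for
$q^2\le3.7$~GeV$^2$. This replaces the modelled range for $h_0$ in \cite{JMC}
by a derived one, and is well below the shift that the data prefer.

The result has three limitations. The numbers rest on duality for $W_\lambda$,
on a leading-order calculation, and on two dimension-seven parameters that are
only loosely known. The transverse bound is much weaker than the sum-rule
estimates. Finally, photon emission from quarks other than charm, including the
up-quark loop, is not covered.

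The most useful next step is the ${\cal O}(\alpha_s^2)$ correction to $W_0$,
including the four-quark operators. A shape-function treatment would allow a
steeper weight and hence tighter bounds. The proof of \eqref{eq:exact} applies
equally to $\bar B_s\to\phi\ell^+\ell^-$.

\appendix

\section{Loop functions}\label{app:loop}

Let $\tau=z/(4m_c^2)$ and $\theta=\arcsin\sqrt\tau$. For $\tau\le1$,
\begin{equation}
\phi(z)=2-2\theta\sqrt{\frac1\tau-1},\qquad
\phi'(z)=\frac1z\left[\frac{\theta}{\sqrt{\tau(1-\tau)}}-1\right].
\end{equation}
For $\tau>1$ one has $\theta=\pi/2+i\,{\rm arcosh}\sqrt\tau$ and
$\phi=2+2i\theta\sqrt{1-1/\tau}$. In both regions,
\begin{equation}
\int_0^zdz'\,\phi(z')=z\,\phi(z)+z-4m_c^2\theta^2 .
\end{equation}

\section{Phase-space integrals}\label{app:quad}

The integrals \eqref{eq:I} were evaluated by hand with Gauss--Legendre rules.
We remove the cusp at threshold by writing $t=0.32-(0.32-\sh)v^2$ below it and
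$t=0.32+0.68\,v^2$ above it, with $v\in[0,1]$. We use three nodes below
threshold, five above, and three in $\sigma$.

Table~\ref{tab:quad} lists the nodes $t$, their weights $\Delta t$, and the
inner integrals $j_0=\int d\sigma\,e^{-5\sigma}\Sigma$ and
$j_T=\int d\sigma\,e^{-5\sigma}\Theta$. We expect a quadrature error of a few
per cent, which is small compared with the effects in Section~\ref{sec:negl}.

\begin{table}[ht]
\centering
\footnotesize
\setlength{\tabcolsep}{3.5pt}
\caption{Ordinates for $I_0=\sum\Delta t\,j_0/(1-\sh)^4$ and
$I_T=\sum\Delta t\,j_T/[8(1-\sh)^4]$.\label{tab:quad}}
\medskip
\begin{tabular}{|cccc|cccc|cccc|}\hline
\multicolumn{4}{|c|}{$\sh=0$}&\multicolumn{4}{c|}{$\sh=0.08$}&
\multicolumn{4}{c|}{$\sh=0.16$}\\
$t$&$\Delta t$&$j_0$&$j_T$&$t$&$\Delta t$&$j_0$&$j_T$&$t$&$\Delta t$&$j_0$&$j_T$\\\hline
.0681&.1577&.026&.001&.1311&.1183&.011&.001&.1940&.0789&.003&.000\\
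.2400&.1422&.142&.022&.2600&.1067&.103&.013&.2800&.0711&.062&.008\\
.3159&.0200&.375&.123&.3170&.0150&.296&.074&.3180&.0100&.199&.038\\
.3215&.0076&.505&.198&.3215&.0076&.399&.116&.3215&.0076&.269&.058\\
.3562&.0751&.457&.185&.3562&.0751&.367&.111&.3562&.0751&.264&.059\\
.4900&.1934&.327&.138&.4900&.1934&.270&.091&.4900&.1934&.214&.055\\
.7224&.2504&.158&.064&.7224&.2504&.132&.046&.7224&.2504&.109&.033\\
.9377&.1536&.016&.006&.9377&.1536&.013&.004&.9377&.1536&.011&.004\\\hline
\end{tabular}
\end{table}

\end{document}
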